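\documentclass[review,number]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\biboptions{sort&compress}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\begin{frontmatter}

\title{Exact scaling exponents and the origin of light condensates in a nonlinear model of gravitational accretion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive rigorously the five scaling exponents of the accretion model of Bogojevi\'c, Bala\v{z} and Beli\'c, previously known from numerical fits. For disks with density $\rho(r)\sim\rho_0r^{a-1}$ near the star and for every order of mergers, the number and mass distribution of condensates have exponents $\alpha=3/4$, $\beta=1/4$, $\tau=5/4$, up to one logarithmic factor. For the algorithm used in the simulations we remove the logarithm on average over a run, and prove convergence to a mass spectrum independent of the disk. The spin exponents are not universal: $\omega=3/2+3/(8a)$ and $\epsilon=1/2-1/(8a)$. The light condensates that obey these laws come from the inner edge of the disk, and the law for their number fails when the disk has a central hole.
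\end{abstract}

\end{frontmatter}

\section{Introduction}

Nonlinear systems built from many small units often develop power laws. Growing networks \cite{albert} and coalescing droplets \cite{family} are familiar examples. The exponents usually come from simulations or mean-field equations, and it can then be hard to tell which of them are universal and what mechanism selects them.

Simplified models of planet formation \cite{dole,laskar} raise the same questions. Bogojevi\'c, Bala\v{z} and Beli\'c \cite{bbb} studied a model in which $N$ equal particles, drawn from a radial density $\rho$, merge according to a criterion with one parameter $K$. Their main result is a set of power laws for the number $n$ of condensates, the number $n(m)$ of light condensates of mass $m$, and the spin $s$:
\begin{equation}\label{laws}
N/n-1\propto N^\alpha K^\beta,\qquad n(m)/n\propto(Nm)^{-\tau},\qquad s\propto K^\epsilon m^\omega .
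\end{equation}
The exponents were fitted for six densities and reported to depend at most weakly on $\rho$. We know of no later derivation of them.

Here we obtain all five exactly, without approximating the merging criterion, for disks with $\rho(r)\sim\rho_0r^{a-1}$ as $r\to0$. First, for every order of mergers,
\begin{equation}\label{exact1}
\alpha=\tfrac34,\qquad\beta=\tfrac14,\qquad\tau=\tfrac54 ,
\end{equation}
up to one logarithmic factor, which some orders do produce (Theorem~\ref{thm:any} and Proposition~\ref{prop:log}). Second, for the algorithm simulated in Ref.~\cite{bbb}, the logarithm disappears on average over a run. The number of condensates is asymptotically $(A_1/a)(N/K)^{1/4}$ with an absolute constant $A_1$, and the normalized mass spectrum converges to a limit independent of $K$ and $\rho$ (Theorem~\ref{thm:seq}). Third, the spin exponents are
\begin{equation}\label{exact2}
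\omega=\frac32+\frac{3}{8a},\qquad\epsilon=\frac12-\frac{1}{8a}
\end{equation}
(Theorem~\ref{thm:spin}). Both depend on the disk, while the relation $\omega+3\epsilon=3$ does not. Finally, light condensates are typically the bodies that have exhausted their feeding zones near the star, where little material is available. If the disk has a central hole, the first law in Eq.~(\ref{laws}) no longer holds with these exponents.

Several ingredients have precedents. The mass at which a body empties its feeding zone is the classical isolation mass \cite{lissauer}. Laskar \cite{laskar} and Laskar and Petit \cite{petit} used a similar balance to estimate masses and spacings in power-law disks for a different model. Locally, the algorithm of Ref.~\cite{bbb} resembles the droplet model of Family and Meakin \cite{family}, in which the free part of the substrate is found numerically to decay with a nontrivial exponent \cite{cueille,stricker}. Our main technical step, Lemma~\ref{lem:dep}, proves a decay of this kind for the accretion model. The passage to a local Poisson limit follows the stabilization method of Penrose and Yukich \cite{penrose}.

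\section{The model}

We use the rules of Ref.~\cite{bbb}. Initially $N$ spinless particles of mass $1/N$ are placed independently with density $\rho$. Two bodies may merge into a body with $m=m_1+m_2$ and $m/r=m_1/r_1+m_2/r_2$ if
\begin{equation}\label{crit}
\frac{|r_1-r_2|}{m_1m_2}\left|\frac1{\sqrt{r_1}}-\frac1{\sqrt{r_2}}\right|\left|\frac m{\sqrt r}-\frac{m_1}{\sqrt{r_1}}-\frac{m_2}{\sqrt{r_2}}\right|\le K .
\end{equation}
We call such a merger \emph{admissible}. Lost orbital angular momentum becomes spin, so a body made of $k$ particles with initial radii $r_i$ has
\begin{equation}\label{spin}
\frac kr=\sum_i\frac1{r_i},\qquad s=\frac1N\Big(\sum_i\sqrt{r_i}-k\sqrt r\Big).
\end{equation}

The \emph{size} $|B|$ of a body $B$ is its number of particles. Its \emph{ancestors} are the bodies from which it was assembled, including its particles and $B$ itself. A state is \emph{settled} if no two radial neighbors can merge. A \emph{merging order} is any rule that performs admissible mergers and ends in a settled state. It may be random and may depend on all initial positions. Both algorithms of Ref.~\cite{bbb}, random choice of pairs and sequential insertion, are merging orders.

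The rules are invariant under rescaling of $r$. We assume that $\rho$ is supported in $(0,1]$, is continuous and positive on $(0,1)$, is bounded near $r=1$, and satisfies $\rho(r)\sim\rho_0r^{a-1}$ as $r\to0$, with $a,\rho_0>0$. This covers five of the six densities of Ref.~\cite{bbb}, and the sixth after truncation at any finite radius. We take $0<K\le K_0$ with $K_0$ arbitrary but fixed. Positive constants $c,C$ depend only on $\rho$ and $K_0$ unless stated otherwise, and $\asymp$ means equality up to such constants.

Positions are measured by $x=\ln r$. The density in this variable, $\lambda(x)=r\rho(r)$, is at most $Ce^{ax}$, and is at least $c_\eta e^{ax}$ for $x\le-\eta<0$. Define
\begin{equation}\label{scales}
h=(K/N)^{1/4},\qquad M(x)=NK^{1/3}e^{4ax/3},\qquad\text{so that}\quad Nhe^{ax}=M(x)^{3/4}.
\end{equation}
We will see that $M(x)$ is the local isolation size. Note that $hk^{1/4}=(Km)^{1/4}\le C$ for every body, and that
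\begin{equation}\label{inner}
\E\,\#\{\text{particles with }M(x)\le k\}\le Ck^{3/4}/h .
\end{equation}

\begin{lemma}\label{lem:reach}
(a) An inner body of size $k_1$ and an outer body of size $k_2$ can merge if and only if their distance in $x$ is at most a threshold $R(k_1,k_2)$. The threshold extends to real $k_i\ge0$ with $0<k=k_1+k_2\le N$, and
\[
R\asymp hk^{1/4},\qquad0\le\partial R/\partial k_i\le Chk^{-3/4}.
\]
Moreover $R/(hk^{1/4})\to2$ as $hk^{1/4}\to0$.

(b) While a body grows from size $j$ to size $k$, it moves by at most $Ch(k^{1/4}-j^{1/4})$. Hence all ancestors of a body of size $k$ lie within $C_0hk^{1/4}$ of one another, for a constant $C_0$.
\end{lemma}

\begin{proof}
(a) Let $d$ be the distance, $w=e^{-d/2}$ and $p=k_1/k$. Put $v_i=r_i^{-1/2}$, $v=r^{-1/2}$ and $\bar v=pv_1+(1-p)v_2$. Using $v^2-\bar v^2=p(1-p)(v_1-v_2)^2$, Eq.~(\ref{crit}) becomes
\[
F(d,p):=\frac{16\sinh^4(d/4)\,(1+w)}{\sqrt{p+(1-p)w^2}+p+(1-p)w}\le h^4k .
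\]
The logarithmic derivatives in $d$ of $1+w$ and of the denominator lie in $[-1/2,0]$. Therefore $\partial_d\ln F\ge\coth(d/4)-1/2\ge2/d$, and $F(R,p)=h^4k$ has a unique solution $R$.

Since $F\ge d^4/32$, this solution is bounded. For bounded $d$ we have $F\asymp d^4$ and $|\partial_p\ln F|\le C$, and $F\sim d^4/16$ as $d\to0$. These facts give the size of $R$ and, by implicit differentiation, $|\partial R/\partial k_i|\le CR/k$. The product of $k$ and the denominator is $\sqrt{k(k_1+k_2w^2)}+k_1+k_2w$. It increases with each $k_i$, and hence so does $R$.

(b) The quantity $e^{-x}$ is averaged by mass in a merger. Body 1 therefore moves by at most
\[
(k_2/k)(e^d-1)\le Chk_2k^{-3/4}\le4Ch(k^{1/4}-k_1^{1/4}),
\]
and likewise for body 2. The sum over successive mergers telescopes.
\end{proof}

The \emph{zone} of a body of size $k$ at $x$ is the interval $[x-R(0,k),x+R(k,0)]$. In a settled state no zone contains another body, by monotonicity of $R$. The outer halves of the zones are thus disjoint. For bodies in an interval of length $\ell$, with $j$ denoting their sizes, this gives the packing bounds
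\begin{equation}\label{pack}
\begin{gathered}
\#\{j\ge k\}\le1+\frac{C\ell}{hk^{1/4}},\qquad\sum_{j\le k}j^{1/4}\le C\Big(\frac\ell h+k^{1/4}\Big),\\
\sum_{j\le k}j\le Ck^{3/4}\Big(\frac\ell h+k^{1/4}\Big).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:iso}
There is $C_1\ge1$ with the following property. For every merging order and every $k\ge C_1M(x)$, a particle starting at $x$ ever belongs to a body of size at least $k$ with probability at most $Ce^{-k}$.
\end{lemma}

\begin{proof}
To belong to a body of size $j\ge2$, the particle needs $j-1$ others within distance $C_0hj^{1/4}$. The number of others in this range is binomial with mean $\mu\le CM(x)^{3/4}j^{1/4}$. It reaches $j-1$ with probability at most $(e\mu/(j-1))^{j-1}$, which is at most $e^{1-j}$ if $j\ge C_1M(x)$ and $C_1$ is large. Sum over $j\ge k$. The case $k\le1$ is trivial.
\end{proof}

\section{The algorithm and the depletion of small bodies}

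The simulations of Ref.~\cite{bbb} insert one particle in each step. The new particle merges with its inner neighbor if it can, and otherwise with its outer neighbor if it can. The product is treated in the same way until the state is settled. We call this the \emph{sequential algorithm}.

\emph{Time} $t$ refers to the settled state after step $t$. This state is the outcome of the model with parameters $(t,Kt/N)$, which has the same value of $h$. For a function $X$ of the state we write
\[
\langle X\rangle=\frac1N\sum_{t=1}^N\E X(t).
\]
A particle that lands in the outer half of a zone merges first with the owner of that zone.

The packing bounds allow small bodies to fill the gaps between large ones at all radii. The next lemma shows that in the sequential algorithm this is rare.

\begin{lemma}\label{lem:dep}
For every $\eta>0$ there are $\delta>0$ and $C_\eta$ such that, for all $k,L\ge1$,
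\[
\Big\langle\sum j^{1/4}\Big\rangle\le C_\eta L^{-\delta}/h .
\]
The sum is over bodies of size $j\le k$ with $x\le-\eta$ and $M(x)\ge Lk$. The same holds if $\rho$ is restricted to $[r_-,1]$, for a fixed $0<r_-<1$, and renormalized.
\end{lemma}

The idea is that every large body receives a fixed fraction of its mass from particles that hit large ancestors directly. Only the remaining fraction can have passed through small bodies, and this loss is repeated at every scale.

\begin{proof}
Constants in this proof may depend on $\eta$. Going inward from $-\eta$, divide the line into intervals $I=[x_0-\ell,x_0]$, where $\ell=hM^{1/4}$ and $M=M(x_0)$. Since $\ell\le K_0^{1/3}$, the function $M(x)$ varies by a bounded factor on each. It suffices to prove, for $M\ge k$, that the bodies of size $j\le k$ in $I$ satisfy
\begin{equation}\label{local}
\Big\langle\sum j^{1/4}\Big\rangle\le CM^{1/4}(k/M)^\delta .
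\end{equation}
Indeed $M^{1/4}=\ell/h$, so the sum over intervals is then at most
\[
\frac Ch\int_{M(x)\ge cLk}\big(k/M(x)\big)^\delta\,dx\le CL^{-\delta}/h .
\]
For bounded $M$, Eq.~(\ref{local}) follows from Eq.~(\ref{pack}), so let $M$ be large. We may assume $k\ge M^{1/2}$, since the case $k=M^{1/2}$ implies the cases of smaller $k$ with $\delta$ halved.

\emph{Step 1: marked particles.} Choose $c_1$ so small that $c_1\ell\le\eta/2$ and $c_1hj^{1/4}\le R(j,0)$ for all $j$. Put $I'=[x_0-\ell,x_0+c_1\ell]$. Mark a particle if it lands in $I'$ and, on arrival, merges first with a body of size at most $k$.

Each body of size $j\le k$ in $I$ captures the next particle in this way with probability at least $ce^{ax_0}hj^{1/4}$, and these events are disjoint. By Eq.~(\ref{scales}), the expected number of marked particles is at least $cM^{3/4}\langle\sum j^{1/4}\rangle-C$. The last constant accounts for $t=N$, by Eq.~(\ref{pack}). It remains to bound this expected number by $CM(k/M)^\delta$.

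\emph{Step 2: regular arrivals.} Let $U=[x_0-C_2\ell,x_0+C_2\ell]$ with $C_2$ large. Let $G$ be the event that both of the following hold.
\begin{enumerate}
\item[(G1)] No particle landing in $I'$ ever belongs to a body of size greater than $C_1\max_{I'}M(x)$.
\item[(G2)] For every subinterval of $U$ and every set of consecutive steps, the number of arrivals lies between $\mu/2-M^{1/4}$ and $2\mu+M^{1/4}$, where $\mu$ is its mean.
\end{enumerate}
By Lemma~\ref{lem:iso}, (G1) fails with probability at most $CMe^{-M}$.

For (G2), note that $U$ receives $O(M)$ particles on average. Divide $U$ into $O(M)$ intervals and the run into $O(M)$ blocks, so that each row and column of the resulting grid has mean at most 1. Every space-time rectangle lies between two grid rectangles whose means differ from its own by at most 4. A binomial variable of mean $\mu$ lies outside $[\mu/2-b,2\mu+b]$ with probability at most $2e^{-b}$. A union bound over the $O(M^4)$ grid rectangles gives $\Pr(G^c)\le CM^4e^{-M^{1/4}}$.

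By the Cauchy--Schwarz inequality, $G^c$ contributes $O(1)$ to the expected number of marked particles. From now on we argue deterministically on $G$. By (G1), every body containing a particle of $I'$ lies in $U$, together with its ancestors and their zones.

\emph{Step 3: pieces and epochs.} Let $B$ be any body formed during the run, possibly in the middle of a step, that contains a particle of $I'$. Let $q=|B|$ and let $t_B$ be the step in which $B$ forms. By Lemma~\ref{lem:reach}(b) and Eq.~(\ref{pack}), at any time and for $j\le q$,
\begin{equation}\label{hold}
\text{the ancestors of $B$ of size at most $j$ hold at most $C_3j^{3/4}q^{1/4}$ particles.}
\end{equation}
Fix $\gamma<1$ with $C_3\gamma^{3/4}<1/2$, and suppose that $q>k/\gamma$. In particular $q\ge M^{1/2}$.

Call an ancestor \emph{large} if its size exceeds $\gamma q$. A \emph{piece} is an ancestor that is not large but whose next merger produces a large one. The pieces partition $B$. A piece is a \emph{direct hit} if it is a single particle whose first merger, on arrival, is with a large ancestor. Direct hits are unmarked, because $\gamma q>k$.

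All large ancestors lie in $x\le-\eta'$ for a constant $\eta'>0$. This is clear if $C_0hq^{1/4}\le\eta/4$. Otherwise $q\ge cN$. Then, by (G2), at least half of the particles of a large ancestor lie in $x\le-u$, for a small constant $u$. By Eq.~(\ref{spin}) and convexity, the ancestor lies in $x\le-u/2$.

Take a large ancestor that has been formed by a time $t_0<t_B$, and let $H(t)$ be the body containing it at time $t$. Given $g$, split the times $t_0,\dots,t_B-1$ greedily into \emph{epochs} $[t',t'']$ with $|H(t'')|-|H(t')|\le g$. There are at most $1+q/g$ epochs. The steps $t'+1,\dots,t''$ are called \emph{interior}. By Lemma~\ref{lem:reach}, during the interior steps of an epoch the body and the endpoints of its zone move by at most $Chgq^{-3/4}$.

Let $x'$ be the position of $H(t')$, and put $J=[x'+c'hq^{1/4},x'+2c'hq^{1/4}]$. Choose $c'$ so small that $3c'hq^{1/4}\le R(\gamma q,0)$ and $2c'hq^{1/4}\le\eta'/2$. Then $\lambda\ge ce^{ax_0}$ on $J$. If $g\le\gamma'q$ for a small enough constant $\gamma'<1$, the interval $J$ stays in the outer half of the zone throughout the epoch. Every arrival in $J$ in an interior step is then a direct hit. Writing $\nu=e^{ax_0}hq^{1/4}\le C$, we obtain from (G2)
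\begin{equation}\label{hits}
c\nu(t''-t')-M^{1/4}\le\#\{\text{direct hits on $H$ in interior steps}\}\le g .
\end{equation}

\emph{Step 4: there are at least $c_2q$ direct hits.} Let $t_0$ be the step in which the $\lceil q/2\rceil$-th particle of $B$ arrives. By Eq.~(\ref{hold}) and the choice of $\gamma$, a large ancestor is present at time $t_0$. The other $\lfloor q/2\rfloor$ particles arrive in steps $t_0+1,\dots,t_B$, in an interval of length $C_0hq^{1/4}$. So (G2) gives $\nu(t_B-t_0)\ge cq$.

Take $g=\gamma'q$ and sum Eq.~(\ref{hits}) over the $O(1)$ epochs. This gives at least $cq-CM^{1/4}\ge c_2q$ direct hits, for a constant $c_2>0$.

\emph{Step 5: small pieces carry little mass.} We claim that, for $1\le j\le q$, the pieces of size at most $j$ that are not direct hits contain at most $C_4q^{3/4}j^{1/4}$ particles. We may assume $j\le\gamma'^4q$. Take $g=q^{3/4}j^{1/4}$, so that $M^{1/4}\le g\le\gamma'q$.

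There are at most $1/\gamma$ minimal large ancestors, and every large ancestor contains one. So it suffices to fix a minimal one, $H_0$, and to count the pieces whose merger produces a body containing $H_0$. Start the epochs at the step in which $H_0$ forms; if this step is $t_B$ there are no epochs. The particles to be counted are of three kinds.

(i) The piece merges in a step $t$ that is not interior. Apart from the particle inserted in step $t$, such particles lie in ancestors of size at most $j$ at time $t-1$. By Eq.~(\ref{hold}) there are at most $Cj^{3/4}q^{1/4}$ of them for each such step.

(ii) The piece merges in an interior step of $[t',t'']$, and the particle arrived by time $t'$. Eq.~(\ref{hold}) at time $t'$ gives the same bound for each epoch.

(iii) The piece $P$ merges in an interior step $t$, and the particle arrived in an interior step of the same epoch. The partner of $P$ contains $H(t-1)$ and is contained in $H(t)$. By Lemma~\ref{lem:reach}(a), $P$ is within $Chjq^{-3/4}\le Chj^{1/4}$ of the zone of this partner. Since $P$ is not a direct hit, one of its ancestors was present at time $t-1$, and that ancestor lay outside the zone of $H(t-1)$.

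The ancestors of $P$ lie within $C_0hj^{1/4}$ of one another, and the zone moves by at most $Chgq^{-3/4}=Chj^{1/4}$ during the epoch. Hence all particles of $P$ landed within $Chj^{1/4}$ of an endpoint of the zone of $H(t')$. Eq.~(\ref{hits}) gives $\nu(t''-t')\le Cg$. By (G2), the number of arrivals near these two endpoints in the interior steps is at most
\[
C\nu(t''-t')(j/q)^{1/4}+2M^{1/4}\le C(qj)^{1/2}.
\]

The bounds in (i) and (ii) are also at most $C(qj)^{1/2}$. The numbers of epochs and of non-interior steps are at most $2+q/g\le3(q/j)^{1/4}$. Multiplying proves the claim.

\emph{Step 6: induction.} Choose $0<\delta<1/4$ with $C_4\delta/(1/4-\delta)\le c_2$. We show by induction on size that every body $B$ contains at most $(k/\gamma)^\delta|B|^{1-\delta}$ marked particles. This is trivial if $|B|\le k/\gamma$ or if $B$ contains no particle of $I'$.

Otherwise, let $\Phi(u)$ be the fraction of the particles of $B$ that lie in pieces of size at most $uq$, direct hits excluded. Steps 4 and 5 give $\Phi(1)\le1-c_2$ and $\Phi(u)\le C_4u^{1/4}$. By the induction hypothesis for the pieces, the number of marked particles is at most $(k/\gamma)^\delta q^{1-\delta}$ times
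\[
\int_0^1u^{-\delta}\,d\Phi(u)=\Phi(1)+\delta\int_0^1u^{-\delta-1}\Phi(u)\,du\le1-c_2+\frac{C_4\delta}{1/4-\delta}\le1 .
\]
This completes the induction.

Now sum over the final bodies that contain particles of $I'$. By (G1) and Eq.~(\ref{pack}),
\[
\sum|B|^{1-\delta}\le CM^{3/4-\delta}\sum|B|^{1/4}\le CM^{1-\delta}.
\]
There are thus at most $CM(k/M)^\delta$ marked particles, as required.

The lower bound on $\lambda$ was used only on intervals lying on the outer side of existing bodies. The proof therefore applies also to the restricted density.
\end{proof}

\section{Analytical results}

We begin with the number of condensates and their mass distribution. Let $n_k$ be the number of bodies of size at least $k$, so that $n=n_1$.

\begin{theorem}\label{thm:any}
For every merging order and every $1\le k\le cNK^{1/3}$, with $m=k/N$, the final state satisfies
\[
c\,(Km)^{-1/4}\le\E n_k\le C\,(Km)^{-1/4}\ln(K^{1/3}/m).
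\]
\end{theorem}

For $k=1$ the theorem gives $\E n=(N/K)^{1/4}$ up to a factor between $c$ and $C\ln(NK^{1/3})$. This is the first law in Eq.~(\ref{laws}) with $\alpha=3/4$ and $\beta=1/4$. The dependence on $m$ is the cumulative form of the second law with $\tau=5/4$.

\begin{proof}
By Eq.~(\ref{inner}) and Lemma~\ref{lem:iso},
\begin{equation}\label{rare}
\E\,\#\{\text{bodies of size}\ge k\text{ having a particle with }M(x)\le k/C_1\}\le Ck^{3/4}e^{-k}/h .
\end{equation}
The other bodies of size at least $k$ lie in $\{x\le0:M(x)>k/C_1\}$. This is an interval of length $(3/4a)\ln(C_1K^{1/3}/m)$, where $3/4a$ means $3/(4a)$. The upper bound follows from Eq.~(\ref{pack}).

For the lower bound, let $L\ge1$ and suppose that $M(x_0)=Lk$ with $x_0\le-1$. The annulus $[x_0-1,x_0]$ contains on average at least $c(Lk)^{3/4}/h$ particles. The bodies containing them lie in an interval of bounded length. By Eq.~(\ref{pack}), those of size less than $k$ hold at most $Ck^{3/4}/h$ particles. By Lemma~\ref{lem:iso}, each particle of the annulus reaches size $C_1Lk$ with probability at most $Ce^{-L}$. Therefore
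\begin{equation}\label{most}
\begin{gathered}
\text{all but a fraction $CL^{-3/4}$ of the expected mass of the annulus}\\
\text{ends in bodies of size between $k$ and $C_1Lk$.}
\end{gathered}
\end{equation}
Fix $L$ so that this fraction is below $1/2$. A suitable $x_0$ exists for $k\le cNK^{1/3}$, and dividing by $C_1Lk$ gives $\E n_k\ge c/(hk^{1/4})$.
\end{proof}

The logarithm cannot be removed without information about the order of mergers.

\begin{proposition}\label{prop:log}
For fixed $K$ there is a merging order for which $n\ge cN^{1/4}\ln N$ with probability tending to 1 as $N\to\infty$.
\end{proposition}

\begin{proof}
Consider the region $N^{1/3}\le M(x)\le N^{2/3}$, whose length is of order $\ln N$. Divide it into intervals of length $h/\ln N$. By the Chernoff bound, with probability tending to 1, each of them contains $1+o(1)$ times its expected number of particles.

Use the local length unit $\ell$ defined by $2h(N\lambda\ell)^{1/4}=\ell/2$, and the size unit $N\lambda\ell$. Here $h\ll\ell\ll1$. Up to factors $1+o(1)$, the density is then 1, mergers occur at the center of mass, and the threshold at total size $\sigma$ is $\sigma^{1/4}/2$.

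Cut the region into cells of length $1.08$. Within $0.02$ of each cell boundary, set aside single particles with spacings between $3h$ and $4h$. Their mass is negligible. No two of them can merge, since $R(1,1)\sim2^{5/4}h<3h$.

Divide each cell into four intervals of lengths $0.39$, $0.15$, $0.15$ and $0.39$. Assemble the remaining particles of each interval into one body, in order of increasing $x$. This is admissible, because the threshold always exceeds $h$ and because $u<u^{1/4}/2$ for $0<u\le0.39$.

Now merge the first body with the third, and the second with the fourth. In both cases the distance is $0.42<0.54^{1/4}/2$. The two products are at distance less than $0.46<1.08^{1/4}/2$, so they can be merged too. The resulting body lies at the center of the cell. Its threshold for a single particle is below $0.51$, while the particles set aside are at distance at least $0.52$. Its threshold for the body of an adjacent cell is below $0.61$.

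No two bodies of this arrangement can merge. Complete the process in any way. Every later merger involves a particle from outside the cells, so by Lemma~\ref{lem:reach}(b) only a bounded stretch at each end of the region is affected. At least $c\ln N/h$ single particles survive.
\end{proof}

For the sequential algorithm we obtain the precise asymptotics.

\begin{theorem}\label{thm:seq}
The sequential algorithm has the following properties.

(a) $\langle n_k\rangle\asymp(Km)^{-1/4}$ for $1\le k=Nm\le cNK^{1/3}$.

(b) There are constants $A_k\asymp k^{-1/4}$, independent of $K$ and $\rho$, such that for every fixed $k$
\[
\Big\langle\Big|(K/N)^{1/4}n_k-A_k/a\Big|\Big\rangle\to0\qquad\text{as }KN^3\to\infty .
\]

(c) If $\rho$ is restricted to $[r_-,1]$ with $0<r_-<1$ and renormalized, then $(K/N)^{1/4}\langle n\rangle\to0$ as $N\to\infty$ at fixed $K$.
\end{theorem}

Part (b) implies that, at all but a vanishing fraction of the steps, $n_k/n$ is close to $A_k/A_1$ with high probability. This limiting spectrum does not depend even on $a$.

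\begin{proof}
(a) For the lower bound, apply Theorem~\ref{thm:any} with parameters $(t,Kt/N)$ at each time $t\ge N/2$.

For the upper bound, consider bodies of size in $[k,2k)$. Those with $M(x)\le k/C_1$ are bounded by Eq.~(\ref{rare}), which holds at all times. Those with $k/C_1<M(x)<2k$ or $x>-1$ lie in two intervals of bounded length and are bounded by Eq.~(\ref{pack}). The rest are bounded by Lemma~\ref{lem:dep} with $\eta=L=1$ and size limit $2k$. Each class contributes at most $C/(hk^{1/4})$. Summing over dyadic ranges gives the upper bound, for all $k\ge1$.

(b) We first define $A_k$. Take a Poisson process of intensity $z$ on the line, add a tagged point at 0, and give all points independent uniform arrival times in $[0,1]$. Run the sequential algorithm with threshold $2(k_1+k_2)^{1/4}$ and with mergers at the center of mass. Lemma~\ref{lem:reach}(b) holds for these rules with $h=1$, after enlarging $C_0$ if necessary.

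Call an integer $y$ a \emph{cut} if, for every $j\ge2$, fewer than $j/2$ untagged points lie within $C_0j^{1/4}$ of $y$. No admissible merger joins points on opposite sides of a cut, since the product would have all of its $j$ points in that range. The probabilities that these conditions fail are summable in $j$. Requiring a large neighborhood of $y$ to be empty therefore shows that $y$ is a cut with positive probability.

By ergodicity, there are almost surely cuts on both sides of 0. Between two cuts the algorithm involves finitely many points and is unaffected by the others. So the final size $S$ of the tagged body is well defined. Put
\begin{equation}\label{amp}
f(S)=\frac{\mathbf 1_{S\ge k}}{S},\qquad W_k(z)=\E f(S),\qquad A_k=\int_0^\infty W_k(z)\,dz .
\end{equation}

Return to the disk at time $t=\lceil\theta N\rceil$, with $0<\theta\le1$ fixed. Label the $t$ particles at random, so that their order of arrival is given by independent uniform times. Let $S_i$ be the size of the body containing particle $i$, and put $z_i=th\rho_0e^{ax_i}$. Then $n_k=\sum_if(S_i)$. For fixed $Z$ define
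\[
X_Z=h\sum_{i:\,z_i\le Z}f(S_i).
\]
Since $th\to\infty$, the points $z_i$ have intensity $(1+o(1))/(ah)$, uniformly on $(0,Z]$.

Condition on $z_1=z$. On every bounded window, the points $(x_i-x_1)/h$, $i\ne1$, converge in total variation to a Poisson process of intensity $z$. We couple the two processes, with their arrival times, to agree on a large window with probability tending to 1.

For a fixed integer $y$, the number of other particles within $C_0hj^{1/4}$ of $x_1+hy$ has mean at most $Czj^{1/4}$ for all $j\le t$. The probability that a cut condition fails for some $j>j_0$ thus tends to 0 as $j_0\to\infty$, uniformly in $N$. Consequently, by choosing the window large, we ensure with probability arbitrarily close to 1 that both systems have the same nearest cuts on the two sides of 0 and the same points between them.

As $h\to0$, the rescaled thresholds and merger positions converge to those of the Poisson model. Almost surely, none of the finitely many comparisons made between the cuts is an equality. The two sequences of mergers therefore agree for small $h$, and $S_1$ converges in law to $S$.

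The same argument applies to two tagged particles with $z_1\ne z_2$. Their rescaled windows are eventually disjoint and converge to independent Poisson processes. The second particle enters the cut conditions of the first only for $j\ge4$, where they leave room for it. Bounded convergence now gives the limits of the first two moments of $X_Z$, the diagonal term being $O(h)$. Hence $X_Z\to a^{-1}\int_0^ZW_k\,dz$ in $L^2$. Since $\E X_Z\le CZ$ for all $t$, dominated convergence in $\theta$ yields
\begin{equation}\label{trunc}
\Big\langle\Big|X_Z-a^{-1}\int_0^ZW_k\,dz\Big|\Big\rangle\to0 .
\end{equation}

It remains to remove the cutoff. The difference $n_k-X_Z/h$ is nonnegative and at most the number of bodies having a particle with $z_i>Z$. These bodies satisfy $M(x)\ge k_*^2$, where $k_*=cZ^{2/3}$. Bound those with $x>-\eta$ by Eq.~(\ref{pack}), those of size above $k_*$ by part (a), and the rest by Lemma~\ref{lem:dep} with $k=L=k_*$. We obtain
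\[
\langle hn_k-X_Z\rangle\le h+C\eta+Ck_*^{-1/4}+C_\eta k_*^{-\delta}.
\]
By Eq.~(\ref{trunc}) and part (a), $A_k$ is finite. Let $KN^3\to\infty$, then $Z\to\infty$, and then $\eta\to0$. This proves the convergence, and $A_k\asymp k^{-1/4}$ follows from part (a).

(c) All bodies now lie in a bounded interval on which $M(x)\ge cN$. For fixed $k$ and $\eta$, Eq.~(\ref{pack}) and Lemma~\ref{lem:dep} give
\[
h\langle n\rangle\le2h+C\eta+Ck^{-1/4}+C_\eta(k/N)^\delta .
\]
Let $N\to\infty$, and then $k\to\infty$ and $\eta\to0$.
\end{proof}

These results also locate the boundary between light and heavy condensates. The power law of Theorem~\ref{thm:any} extends up to mass $cK^{1/3}$. By Lemma~\ref{lem:iso}, a body of mass at least $m\ge C_1K^{1/3}$ occurs with probability at most $CNe^{-Nm}$. The scaling range therefore ends at a mass of order $K^{1/3}$, independently of $N$.

We turn to spins and radial positions. With $\omega$ and $\epsilon$ given by Eq.~(\ref{exact2}), call a body $\Lambda$-\emph{regular} if both ratios
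\[
\frac{m}{K^{1/3}r^{4a/3}}\qquad\text{and}\qquad\frac{s}{K^\epsilon m^\omega}
\]
lie in $[1/\Lambda,\Lambda]$.

\begin{theorem}\label{thm:spin}
For every $\eta>0$ there is $\Lambda$, independent of $N$ and $K$, with the following properties.

(a) For every merging order and every annulus $[x_0-1,x_0]$ with $x_0\le-1$ and $M(x_0)\ge\Lambda$, all but a fraction $\eta$ of the expected mass of the annulus ends in $\Lambda$-regular bodies.

(b) For the sequential algorithm and $2\le k\le NK^{1/3}/\Lambda$, the number $n_k'$ of bodies of size at least $k$ that are not $\Lambda$-regular satisfies $\langle n_k'\rangle\le\eta\langle n_k\rangle$.
\end{theorem}

\begin{proof}
Consider a body of size $j$ at $x$, and let $y_i=x_i-x$ be the relative initial positions of its particles. By Eq.~(\ref{spin}), $\sum_i(e^{-y_i}-1)=0$ and
\[
s=\frac{\sqrt r}{N}\sum_i\Big(e^{y_i/2}+\tfrac12e^{-y_i}-\tfrac32\Big)\asymp\frac{\sqrt r}{N}\sum_iy_i^2 .
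\]
The last step holds because the $y_i$ are bounded and the summand has positive second derivative and a double zero at 0. Lemma~\ref{lem:reach}(b) then gives $s\le Cs_*$, where
\begin{equation}\label{sstar}
s_*=m(Kmr)^{1/2}=K^\epsilon m^\omega\big(M(x)/j\big)^{3/(8a)}.
\end{equation}
The first ratio in the definition of regularity equals $j/M(x)$. So a body is regular, with a suitable $\Lambda$, as soon as $j/M(x)$ is bounded above and below and $s/s_*$ is bounded below.

We next show that small values of $s/s_*$ are rare. For $k\ge2$, $L\ge1$ and $0<\zeta<1$, we claim that at any stage of any merging order
\begin{equation}\label{slow}
\begin{gathered}
\E\,\#\{\text{particles in bodies with }k\le j\le Lk,\ M(x)\le Lk,\ s<\zeta^2s_*\}\\
\le C_L\,\zeta k^{3/4}/h .
\end{gathered}
\end{equation}
In such a body $\sum y_i^2\le C\zeta^2h^2j^{3/2}$, so at least $3j/4$ of its particles have $|y_i|\le C\zeta hj^{1/4}$. Each of these has $M(x_i)\le CLk$, and has at least $3j/4-1\ge k/4$ other particles within distance $C_L\zeta hk^{1/4}$.

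For a given particle with $M(x_i)\le CLk$, the expected number of others within this distance is at most $C_L\zeta k$. By Markov's inequality, it has $k/4$ such neighbors with probability at most $C_L\zeta$. Eq.~(\ref{inner}) now proves Eq.~(\ref{slow}).

(a) Put $k=M(x_0)/L$. Choose $L$ so that the exceptional fraction in Eq.~(\ref{most}) is below $\eta/2$. The other particles of the annulus end in bodies with $k\le j\le C_1Lk$ and $M(x)\asymp Lk$. By Eq.~(\ref{slow}), those with $s<\zeta^2s_*$ make up a fraction below $\eta/2$ if $\zeta$ is small. Finally take $\Lambda\ge2L$ large enough.

(b) Among bodies of size at least $k$, we discard five classes and bound their averaged numbers in units of $1/(hk^{1/4})\asymp\langle n_k\rangle$.
\begin{enumerate}
\item Bodies of size above $Lk$ contribute at most $CL^{-1/4}$, by the upper bound in Theorem~\ref{thm:seq}(a).
\item Bodies with $M(x)<k/L$ contribute at most $CL^{-3/4}$, by Eq.~(\ref{inner}) and Lemma~\ref{lem:reach}(b).
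\item Bodies with $x>-u$ contribute at most $Cu+C\Lambda^{-1/4}$, by Eq.~(\ref{pack}).
\item Other bodies with $M(x)\ge L'Lk$ contribute at most $C_uL'^{-\delta}$, by Lemma~\ref{lem:dep}.
\item Other bodies with $s<\zeta^2s_*$ contribute at most $C_{LL'}\zeta$, by Eq.~(\ref{slow}).
\end{enumerate}
Choose $L$, $u$, $L'$, $\zeta$ and $\Lambda$ in this order. The total is then as small as we wish, and all remaining bodies are $\Lambda$-regular by Eq.~(\ref{sstar}).
\end{proof}

Theorem~\ref{thm:spin} shows that a typical condensate of mass $m$ lies at a radius of order $(m/K^{1/3})^{3/(4a)}$. Light and heavy condensates thus follow the same isolation law and differ in their distance from the star. The exponent $a$ cancels from the number of bodies per logarithmic mass interval, except in the prefactor. It survives in the spin through the factor $\sqrt r$ in Eq.~(\ref{sstar}).

\begin{table}[!t]
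\caption{Exact spin exponents from Eq.~(\ref{exact2}) and the fits published in Ref.~\cite{bbb}. Triangles 1, 2 and 3 peak at $r=10^{-1}$, $10^{-2}$ and $10^{-3}$. The exact values for $r/(1+r^4)$ refer to the truncated density.}
\label{tab}
\begin{center}
\begin{tabular}{l|c|c|c|c|c}
\hline
$\rho(r)$&$a$&$\epsilon$ exact&$\epsilon$ fit&$\omega$ exact&$\omega$ fit\\
\hline
uniform&1&0.375&0.39(1)&1.875&1.90(1)\\
$r(2-r)$&2&0.4375&0.44(1)&1.6875&1.71(2)\\
$r/(1+r^4)$&2&0.4375&0.43(1)&1.6875&1.73(3)\\
triangle 1&2&0.4375&0.45(1)&1.6875&1.72(2)\\
triangle 2&2&0.4375&0.44(1)&1.6875&1.78(2)\\
triangle 3&2&0.4375&0.44(1)&1.6875&1.90(2)\\
\hline
\end{tabular}
\end{center}
\end{table}

The fits of Ref.~\cite{bbb} give $\alpha$ between $0.735$ and $0.775$, $\beta$ between $0.243$ and $0.264$, and $\tau$ between $1.19$ and $1.22$. These are close to Eq.~(\ref{exact1}), but Theorem~\ref{thm:any} shows that a value of $\tau$ below $5/4$ cannot persist as $N\to\infty$.

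Table~\ref{tab} compares the spin exponents. Eq.~(\ref{exact2}) accounts for the shift of both exponents for the uniform disk. For triangles 2 and 3 the fitted $\omega$ exceeds the exact value. These densities are linear only very close to the star and nearly flat beyond, so a crossover toward $a=1$ is a natural explanation. We have not quantified it.

\section{Conclusions}

We have determined the five scaling exponents of the accretion model of Ref.~\cite{bbb}. The values $\alpha=3/4$, $\beta=1/4$ and $\tau=5/4$ hold for every merging order and every disk in our class. The spin exponents depend on the inner profile and obey $\omega+3\epsilon=3$. For the sequential algorithm the whole spectrum of small masses has a universal limit, given by Eq.~(\ref{amp}). The light condensates behind these laws are produced by the inner edge of the disk, and their number is of lower order when a central hole is present.

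Theorem~\ref{thm:seq} and Theorem~\ref{thm:spin}(b) involve an average over the steps of a run. At one prescribed step, and for the algorithm that picks pairs at random, our bounds on the number of condensates still differ by the logarithm in Theorem~\ref{thm:any}. Closing this gap and evaluating the constants $A_k$ remain open.

\end{document}
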